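\documentclass[12pt,twoside]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\title{On quasi-log structures for non-projective semi-log canonical pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nqlc}{Nqlc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\cO}{\mathcal O}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{step}{Step}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{say}[thm]{}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We show that a complex analytic semi-log canonical pair has a natural quasi-log structure on every relatively compact open subset whenever the components of its conductor are Moishezon over Stein spaces. This covers all surfaces and all Moishezon spaces. The assumption is sharp: for every $n\geq 3$, some compact K\"ahler simple normal crossing $n$-fold, whose double locus has algebraic dimension $n-2$, carries no quasi-log canonical structure. The only obstruction is the ambient manifold, since all the other axioms can always be satisfied.
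\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

The aim of this paper is to find out how much projectivity is needed to put a quasi-log structure on a semi-log canonical pair. We first name the object that has to be constructed.

\begin{defn}[Quasi-log models]\label{def-model}
A {\em quasi-log model} of a semi-log canonical pair $(X,\Delta)$ is a projective surjective morphism $f\colon (Y,B_Y)\to X$ from an analytic simple normal crossing pair, where $B_Y$ is globally $\mathbb R$-Cartier with coefficients at most one, such that
\begin{itemize}
\item[(1)] $K_Y+B_Y\sim_{\mathbb R}f^*(K_X+\Delta)$,
\item[(2)] $\cO_X\to f_*\cO_Y(\lceil -(B_Y^{<1})\rceil)$ is an isomorphism, and
\item[(3)] the images of the strata of $(Y,B_Y)$ are exactly the slc strata of $(X,\Delta)$.
\end{itemize}
It is {\em embedded} if $(Y,B_Y)$ is globally embedded in a complex manifold.
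\end{defn}

An embedded quasi-log model makes $[X,K_X+\Delta]$ a quasi-log complex analytic space in the sense of \cite[Definition 1.1]{F4}. Its non-qlc locus is empty, and its qlc centers are the semi-log canonical centers.

Quasi-log structures are due to Ambro \cite{Am}. Fujino constructed embedded quasi-log models for quasi-projective pairs in \cite[Theorem 1.2]{F1}. In \cite[Theorem 1.7]{F4} he treated analytic pairs that are projective over a base $S$. Both proofs obtain the ambient manifold from a general complete intersection. In the analytic case this needs global sections, which are available when $S$ is Stein (see Remark \ref{rem-source}).

Our main theorem puts a condition only on the conductor, and only up to bimeromorphic equivalence. We call a complex variety $\Gamma$ {\em Moishezon over a Stein space} if there is a proper bimeromorphic morphism $\Gamma'\to\Gamma$ such that $\Gamma'$ is projective over a Stein space. For compact $\Gamma$, this means that its algebraic dimension equals $\dim\Gamma$.

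\begin{thm}[Main theorem]\label{thm-main}
Let $(X,\Delta)$ be a complex analytic semi-log canonical pair. Assume that every irreducible component of the conductor divisor on the normalization of $X$ is Moishezon over a Stein space. Then, for every relatively compact open subset $U\subset X$, the pair $(U,\Delta|_U)$ has an embedded quasi-log model $f\colon (Y,B_Y)\to U$.

The space $Y$ has dimension $\dim X$ and has at worst double points. If the irreducible components of $X$ have no self-intersection in codimension one, then $f$ can be chosen bimeromorphic.
\end{thm}

\begin{cor}\label{cor-main}
The conclusion of Theorem \ref{thm-main} holds if $\dim X\leq 2$. It also holds if every irreducible component of $X$ is Moishezon over a Stein space, and in particular if $X$ is a compact Moishezon space.
\end{cor}

\begin{ex}\label{ex-intro}
Take any compact complex manifold containing two disjoint isomorphic smooth projective hypersurfaces, and identify them. Theorem \ref{thm-main} applies to the resulting space, which may be non-K\"ahler and may have no non-constant meromorphic functions.
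\end{ex}

If we do not ask for an ambient manifold, then no assumption is needed.

\begin{thm}[Existence of quasi-log models]\label{thm-abstract}
Let $(X,\Delta)$ be any complex analytic semi-log canonical pair. Then all the conclusions of Theorem \ref{thm-main} hold, except that the quasi-log model need not be embedded.
\end{thm}

One would like to remove the assumption from Theorem \ref{thm-main} itself. This is impossible, even for compact K\"ahler spaces, and even if $Y$ is allowed to have arbitrarily large dimension.

\begin{thm}[Sharpness]\label{thm-example}
For every $n\geq 3$, there is a compact K\"ahler space $X$ of dimension $n$ with the following properties.
\begin{itemize}
\item[(i)] $X$ is the union of two manifolds meeting transversally along a connected manifold of dimension $n-1$ and algebraic dimension $n-2$.
\item[(ii)] If $f\colon Y\to X$ is a projective surjective morphism with connected fibers, then $Y$ is not a closed subspace of any complex manifold.
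\end{itemize}
In particular, $(X,0)$ is semi-log canonical, but there is no $\omega$ for which $[X,\omega]$ is a quasi-log complex analytic space with $\Nqlc(X,\omega)=\emptyset$.
\end{thm}

Thus the bound $\dim X\leq 2$ in Corollary \ref{cor-main} is optimal, and in Theorem \ref{thm-main} the algebraic dimension of the conductor cannot be allowed to drop even by one. This is the sense in which Theorem \ref{thm-main} is sharp. Its assumption is not necessary for an individual pair, since a simple normal crossing divisor on any manifold is its own model.

\begin{rem}\label{rem-source}
The statement of \cite[Theorems 1.7 and 10.1]{F4} places no restriction on the base $S$. Taking $S=X$ and the identity morphism in Theorem \ref{thm-example}, we see that it is false in this generality. A restriction is needed in Step 2 of the proof of \cite[Theorem 10.1]{F4}, where a twisted ideal sheaf on $S\times\mathbb P^N$ is generated by global sections. Applications that are local on $S$ are not affected. Corollary \ref{cor-main} contains the case where $S$ is Stein, and Theorem \ref{thm-abstract} shows what remains true for arbitrary $S$.
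\end{rem}

The construction behind Theorem \ref{thm-abstract} also removes quasi-projectivity from \cite[Theorem 1.1]{F1}; see Subsection \ref{subsec-alg}.

\begin{rem}[Methods and earlier work]\label{rem-earlier}
Separating the two branches along the double locus by a $\mathbb P^1$-bundle is an idea of Fujino \cite{F1}. Theorem \ref{thm-res} is a variant of the partial resolutions in \cite{BM2}, \cite{BV}, and \cite[Section 10.4]{Ko}. We prove it because we need the analytic case and control of the double locus.

We build the ambient manifold by the classical plumbing of disc bundles, after linearizing a neighborhood of the double locus in each branch by blow-ups. Linearization near a sufficiently negative compact divisor goes back to Grauert \cite{Gr}.

The example exploits the scarcity of coherent sheaves on non-algebraic tori, as Voisin did in \cite{Vo} for a different purpose. Lemma \ref{lem-chi} is close to an inequality of B\u anic\u a and Le Potier \cite{BL}. Normal crossing varieties that are not themselves divisors on a smooth variety were known, for instance Fujita's example in \cite[Section 2]{F1}. The point of Theorem \ref{thm-example} is that its obstruction survives all projective morphisms with connected fibers.
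\end{rem}

The paper is arranged as follows. Section \ref{sec2} fixes the notation. Section \ref{sec3} treats partial resolutions, and Section \ref{sec4} proves Theorem \ref{thm-abstract}. Section \ref{sec5} constructs ambient manifolds, and Section \ref{sec6} deduces Theorem \ref{thm-main}. Section \ref{sec7}, which can be read independently, proves Theorem \ref{thm-example}.

All complex analytic spaces are Hausdorff and second-countable, and manifolds may be disconnected. We use the standard results of \cite{BS} without comment.

\section{Preliminaries}\label{sec2}

This section collects the definitions and the quoted theorems used later.

\begin{say}[Shrinking]\label{say-shrink}
A proper morphism is {\em projective} if some line bundle is ample on all its fibers. To {\em shrink} a space is to replace it with a smaller open neighborhood of a fixed compact subset. We do this finitely many times, often tacitly. After shrinking, composites of projective morphisms are projective, and resolutions are finite sequences of blow-ups.

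The definition in \cite{F4} also requires the number of qlc strata to be finite. In our theorems this holds, for instance, when $U$ is semianalytic, and such open sets exhaust $X$. This requirement shows that the passage from $X$ to $U$ cannot be omitted.
\end{say}

\begin{say}[Semi-log canonical pairs]\label{say-slc}
We follow \cite[Definition 2.5]{F4}. The space $X$ is reduced, equidimensional, $S_2$, and normal crossing in codimension one. Let $\nu\colon X^\nu\to X$ be the normalization. The {\em double locus} $C\subset X$ is the codimension one part of $\Sing X$, and the {\em conductor divisor} $\mathcal C\subset X^\nu$ is the reduced divisor lying over it.

The $\mathbb R$-divisor $\Delta$ is effective and shares no component with $C$. The divisor $K_X+\Delta$ is $\mathbb R$-Cartier, and $(X^\nu,\Theta)$ is log canonical, where $K_{X^\nu}+\Theta=\nu^*(K_X+\Delta)$. The {\em slc strata} are the irreducible components of $X$ and the images of the log canonical centers of $(X^\nu,\Theta)$.

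Near a compact set, being $\mathbb R$-Cartier is a rational linear condition on the coefficients. So, after shrinking, we can write $\Delta=\sum r_i\Delta_i$ with $\sum r_i=1$, where the $\Delta_i$ are $\mathbb Q$-divisors supported in $\Supp\Delta$ and
\[
\mathcal L_i:=\cO_X(m(K_X+\Delta_i))
\]
is invertible for some even $m>0$. As an $\mathbb R$-line bundle, $K_X+\Delta$ is $\sum (r_i/m)\mathcal L_i$.
\end{say}

\begin{say}[Simple normal crossing pairs]\label{say-snc}
A pair $(Y,B_Y)$ is {\em globally embedded} if $Y$ is a reduced divisor on a complex manifold $M$ and $B_Y=B|_Y$, where $B$ is an $\mathbb R$-divisor on $M$ sharing no component with $Y$, and $Y\cup\Supp B$ is a simple normal crossing divisor. It is an {\em analytic simple normal crossing pair} if it is locally of this form and all irreducible components of $Y$ and $B_Y$ are smooth. When the coefficients are at most one, its {\em strata} are the irreducible components of the intersections of components of $Y$ and of $B_Y^{=1}$. See \cite[Definitions 3.1 and 3.3]{F4}.
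\end{say}

\begin{say}[Double crossing spaces]\label{say-dc}
A {\em double crossing space} is a reduced space $Y$ of pure dimension $n$ whose irreducible components are smooth and whose singularities are of the form $(xy=0)\subset\mathbb C^{n+1}$. Let $W$ be its normalization and put $D=\Sing Y$. Numbering the components of $Y$ splits the inverse image of $D$ into two disjoint copies $D_1,D_2\subset W$, and $Y$ is obtained by identifying them. Functions, morphisms, and line bundles on $W$ descend to $Y$ when their restrictions to $D_1$ and $D_2$ agree.

A {\em frame} on $Y$ is a finite family $G=(G_l)$ of effective Cartier divisors whose pull-backs to $W$ are smooth and such that $D_1+D_2+\sum G_l$ is a reduced simple normal crossing divisor on $W$. Near a point of $D$ there are then coordinates $(x,y,z)$ in which $Y=(xy=0)$ and the non-empty $G_l$ are distinct hyperplanes $(z_j=0)$.

A {\em divisor on the frame} is a sum $B=\sum b_lG_l$, where $b_l$ is a locally constant real function on $G_l$ with finitely many values. Such a $B$ is globally $\mathbb R$-Cartier, and $(Y,B)$ is an analytic simple normal crossing pair.
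\end{say}

Besides Hironaka's resolution theorems, we use the following results.

\begin{thm}[{Canonical principalization, \cite[Theorem 1.10 and Section 13]{BM1}, \cite{Wl}}]\label{thm-princ}
Let $W$ be a complex manifold and let $I$ be a coherent ideal with nowhere dense zero set. Over any relatively compact open subset, there is a finite sequence of blow-ups with smooth centers lying over this zero set, divisorial centers being allowed, with the following properties.
\begin{itemize}
\item[(i)] The final strict transforms $E_l$ of the exceptional divisors are smooth. Their sum is a reduced simple normal crossing divisor, whose support is the inverse image of the zero set of $I$.
\item[(ii)] Every isomorphism between open subsets that preserves $I$ lifts through the whole sequence and preserves the centers.
\end{itemize}
\end{thm}

\begin{thm}[{Fujiki, \cite[Theorem 2]{Fk}}]\label{thm-fujiki}
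Let $A$ be an effective Cartier divisor on a complex analytic space $W$ and let $\pi\colon A\to S$ be proper and surjective. Assume that $\cO_A(-A)$ is $\pi$-ample and that $R^1\pi_*\cO_A(-kA)=0$ for all $k>0$. Then $\pi$ extends to a proper morphism $\varphi\colon W\to W^\flat$, where $S$ is a closed subspace of $W^\flat$ and $\varphi$ induces $W\setminus A\simeq W^\flat\setminus S$.
\end{thm}

\begin{thm}[{Siu, \cite{Siu}}]\label{thm-siu}
A closed Stein subspace of a complex analytic space has a Stein open neighborhood.
\end{thm}

\section{On partial resolutions}\label{sec3}

In this section, we resolve a space while keeping its general double points. The new double locus can be made to dominate any given projective modification of the old one.

\begin{thm}\label{thm-res}
Let $V$ be a reduced equidimensional space. Let $Z\subset V$ be a nowhere dense closed analytic subset such that $V^0=V\setminus Z$ is a double crossing space, and put $D^0=\Sing V^0$. Let $D^\flat\to V$ be a projective morphism whose part over $V^0$ is the inclusion of $D^0$.

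Then, after shrinking $V$, there is a projective morphism $g\colon Y\to V$ from a double crossing space such that
\begin{itemize}
\item[(i)] $g$ is an isomorphism over $V^0$,
\item[(ii)] $g^{-1}(Z)$ is the support of a frame, and
\item[(iii)] the inclusion $D^0\subset D^\flat$ extends to a morphism $\Sing Y\to D^\flat$.
\end{itemize}
\end{thm}

\begin{proof}
\setcounter{step}{0}
\begin{step}
Normalize $V$, blow up the inverse image of $Z$, and resolve. Then take an embedded resolution of the closure of the inverse image of $D^0$. We obtain a projective morphism $\alpha\colon W_0\to V$ from a manifold, which is the normalization over $V^0$. There is an effective divisor $F$ with support $\alpha^{-1}(Z)$ such that $-F$ is $\alpha$-ample. The closure $\widetilde D$ of $\alpha^{-1}(D^0)$ is smooth, so it is the disjoint union of the closures $\widetilde D_1,\widetilde D_2$ of the two copies of $D^0$.

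Let $D$ be a resolution of the closure of $D^0$ in $\widetilde D_1\times_V\widetilde D_2\times_VD^\flat$ that is an isomorphism over $D^0$. Let $\mu_i\colon D\to\widetilde D_i$ be the projections. If $\mathcal A$ is $\mu_1$-ample, then $\mathcal A_1=(\mu_{1*}\mathcal A)^{**}$ is a line bundle, and
\[
\mathcal A\otimes\mu_1^*\mathcal A_1^{-1}\simeq\cO_D(-P')
\]
for a divisor $P'$ supported in $D\setminus D^0$. For $l\gg0$, the divisor $P=P'+l\mu_1^*F$ is effective with support $D\setminus D^0$, and $-P$ is ample over $V$.
\end{step}

\begin{step}
We realize both $\mu_1$ and $\mu_2$ by one blow-up of $W_0$. Fix $k>0$ such that $-kF-\widetilde D$ is $\alpha$-ample. Replacing $P$ with a multiple, assume that $-P$ is $\mu_i$-very ample and that $P\geq (k+1)\mu_i^*F$ for $i=1,2$. Define an ideal $J$ on $\widetilde D$ by
\[
J|_{\widetilde D_i}=\mu_{i*}\cO_D(k\mu_i^*F-P)\subset\cO_{\widetilde D_i}(-F).
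\]
Its blow-up is $D\sqcup D$. Let $\widetilde J\subset\cO_{W_0}$ be the inverse image of $J$ under $\cO_{W_0}\to\cO_{\widetilde D}$. Let $\beta\colon W_1\to W_0$ be the blow-up of $\widetilde J$, and write $\widetilde J\cO_{W_1}=\cO_{W_1}(-E)$. Then $\beta$ is an isomorphism over $V^0$, and $D'=\beta^*\widetilde D-E$ is an effective Cartier divisor.

Locally, write $W_0$ as the product of $\widetilde D$ and a disc with coordinate $x$. Then $\widetilde J=(x)+J\cO_{W_0}$, so $\widetilde J^{\,l}/x\widetilde J^{\,l-1}\simeq J^l$ for every $l\geq1$. Hence $D'$ is the blow-up of $J$, that is, $D'=D'_1\sqcup D'_2$ with $D_i'=D$. Since $D'$ is a smooth Cartier divisor, $W_1$ is smooth along it.

Near a point of $D'$, the ideal $\widetilde J\cO_{W_1}$ is generated by some $j\in J$. Thus the local projection to $\widetilde D$ lifts to a retraction onto $D'$. Together with $x'=x/j$, it identifies $W_1$ locally with the product of $D$ and a disc. Let $\phi=\phi_0+x\psi$ be an equation of $F$, where $\phi_0$ is a function on $\widetilde D$. Since $\phi_0$ divides $j$, we have
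\[
\phi=\phi_0\bigl(1+x'\psi j/\phi_0\bigr).
\]
So, near $D'$, the inverse image of $Z$ is the product of $D\setminus D^0$ and the disc.
\end{step}

\begin{step}
We put
\[
L=-k\beta^*F-E=\beta^*(-kF-\widetilde D)+D'.
\]
Its restriction to each $D_i'$ is $-P$. We check that $L$ is ample on every fiber of $W_1\to V$.

Since $D'$ is $\beta$-ample, $A=\beta^*(-kF-\widetilde D)+\varepsilon D'$ is ample on the fiber for small $\varepsilon>0$. For small $\delta>0$, the divisor $L-\delta A$ is non-negative on the curves of the fiber that lie in $D'$, because $-P$ is ample over $V$. It is non-negative on the other curves because it equals $(1-\delta)A+(1-\varepsilon)D'$. Hence $L$ is ample on the fiber.
\end{step}

\begin{step}
Resolve $W_1$ by blow-ups over its singular locus, which lies over $Z$ and is disjoint from $D'$. Then apply Theorem \ref{thm-princ} to the reduced ideal of the inverse image of $Z$. Let $W$ be the resulting manifold, and let $D_i\subset W$ be the inverse image of $D'_i$.

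In the product neighborhoods of Step 2, small translations of the disc preserve the ideal. By Theorem \ref{thm-princ} (ii) and induction, all centers are products with the disc there. Hence $D_i$ is smooth and $D_1+D_2+\sum E_l$ is a simple normal crossing divisor. Moreover, the product neighborhoods of corresponding points of $D_1'$ and $D_2'$ are isomorphic, compatibly with the ideal. So $D'_1=D'_2$ lifts to an isomorphism $D_1\simeq D_2$ that matches the restrictions of each $E_l$.

Corresponding points of $D_1$ and $D_2$ lie on different components of $W$, since this is true over $D^0$. Identifying them gives a double crossing space $Y$ with a proper morphism $g\colon Y\to V$. The $E_l$ descend to a frame, and (i), (ii), and (iii) hold.

Finally, some line bundle on $W$ that is ample over $V$ is a combination of the pull-back of $L$, the $E_l$, and divisors disjoint from $D_1\cup D_2$. Its restrictions to $D_1$ and $D_2$ are isomorphic. So it descends to a $g$-ample line bundle. \qedhere
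\end{step}
\end{proof}

\section{Construction of quasi-log models}\label{sec4}

In this section, $(X,\Delta)$ is any semi-log canonical pair, with the notation of \ref{say-slc}.

\begin{say}[Separating the branches]\label{say-V}
Choose a nowhere dense closed analytic subset $Z\subset X$ that contains $\Supp\Delta$ and no irreducible component of $C$, such that $X^0=X\setminus Z$ has only smooth points and double normal crossing points. We define a projective morphism $h\colon V\to X$ in one of two ways.
\begin{itemize}
\item[(I)] If no irreducible component of $X$ has self-intersection in codimension one, put $V=X$.
\item[(II)] Otherwise, let $V$ be the closure of $\mathbb P_{X^0}(\nu_*\cO_{X^\nu})$ in $\mathbb P_X(\nu_*\cO_{X^\nu})$, with the reduced structure.
\end{itemize}
Put $V^0=h^{-1}(X^0)$. In case (II), over a chart $(xy=0)$ with remaining coordinates $z$, the space $V^0$ is
\[
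(xy=yu=xv=0)\subset\mathbb C^{n+1}\times\mathbb P^1_{[u:v]}.
\]
So $V^0$ is the union of $\nu^{-1}(X^0)$ and a $\mathbb P^1$-bundle over $C\cap X^0$, meeting transversally along $\mathcal C\cap\nu^{-1}(X^0)$.

In both cases $V^0$ is a double crossing space and $h_*\cO_{V^0}=\cO_{X^0}$. There is a unique isomorphism
\begin{equation}\label{eq-omega}
h^*\omega_{X^0}\simeq\omega_{V^0}
\end{equation}
that is the identity over the smooth locus of $X^0$. In the above chart, with $t=v/u$, it is given on generators by
\begin{equation}\label{eq-forms}
\Bigl(\frac{dx}{x},-\frac{dy}{y}\Bigr)\wedge dz\longmapsto
\Bigl(\frac{dx}{x},-\frac{dt}{t},-\frac{dy}{y}\Bigr)\wedge dz.
\end{equation}
Uniqueness follows from $h_*\cO_{V^0}=\cO_{X^0}$, and it shows that the local isomorphisms glue.
\end{say}

\begin{lem}\label{lem-model}
Let $g\colon Y\to V$ be a projective morphism from a double crossing space. Assume that $g$ is an isomorphism over $V^0$ and that $Y\setminus V^0$ is the support of a frame $G$. Then, after shrinking $X$, there is a divisor $B_Y$ on the frame such that $f=h\circ g\colon (Y,B_Y)\to X$ is a quasi-log model.
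\end{lem}

\begin{proof}
By \eqref{eq-omega}, the line bundle $f^*\mathcal L_i\otimes\omega_Y^{-m}$ has a canonical nowhere vanishing section $\theta_i$ on $V^0$. We will show that $\theta_i$ is meromorphic and put
\begin{equation}\label{eq-B}
B_Y=\sum_i\frac{r_i}{m}\dv(\theta_i).
\end{equation}
\setcounter{step}{0}
\begin{step}
Let $Y'$ be the disjoint union of the components of $Y$ that dominate components of $X$. Let $D'\subset Y'$ be the inverse image of $D=\Sing Y$. Then $Y'\to X^\nu$ is a log resolution, and $D'$ is the strict transform of $\mathcal C$.

So $\theta_i$ is meromorphic on $Y'$, and \eqref{eq-B} defines the divisor $B'$ for which $K_{Y'}+D'+B'$ is the pull-back of $K_{X^\nu}+\Theta$. Its coefficients are at most one. The images in $X$ of the strata of $(Y',D'+B')$ are exactly the slc strata.
\end{step}

\begin{step}
In case (II), we must also treat the closure $Y''$ of the $\mathbb P^1$-bundle. No component of $D$ lies in the frame. Hence $Y'$ and $Y''$ are submanifolds of $Y$, and $D=D'=Y'\cap Y''$.

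The exchange of the two branches extends to an involution of the normalization of $\mathcal C$. This gives two morphisms $e_0,e_1\colon D\to X^\nu$ over $X$. On $D\times\mathbb P^1$, the rule $\phi\mapsto u\,e_0^*\phi+v\,e_1^*\phi$ maps the pull-back of $\nu_*\cO_{X^\nu}$ to $\cO(1)$, surjectively over $X^0$. It defines a meromorphic map $D\times\mathbb P^1\dashrightarrow Y''$ over $X$, which is an \'etale double cover over $X^0$. We resolve it as
\[
D\times\mathbb P^1\xleftarrow{\ \rho\ }R\xrightarrow{\ \sigma\ }Y''.
\]

Let $s$ be a local generator of $\mathcal L_i$. Let $s'$ and $s''$ be the $m$-canonical forms defined by $f^*s/\theta_i$ on $Y'$ and $Y''$ over $X^0$. Since $m$ is even, \eqref{eq-forms} gives
\[
\sigma^*s''=\rho^*\bigl(\Res_D(s')\wedge (dt/t)^{\otimes m}\bigr).
\]
The right hand side is meromorphic on $R$. Since $\sigma$ is proper, surjective, and generically finite, $\theta_i$ is meromorphic on $Y''$. If $B''$ is the divisor given by \eqref{eq-B} on $Y''$, then the same identity gives
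\[
\sigma^*(K_{Y''}+D+B'')=\rho^*\bigl(K_{D\times\mathbb P^1}+B'|_D\times\mathbb P^1+D\times\{0,\infty\}\bigr).
\]

The pair on the right is log smooth with coefficients at most one. So its log discrepancies are non-negative, and each of its log canonical centers projects onto a stratum of $(D,B'|_D)$.

Let $F$ be a prime divisor on a smooth modification of $Y''$. We may assume that $R$ dominates this modification, and then some prime divisor on $R$ maps onto $F$. By the ramification formula, its log discrepancy is a positive multiple of that of $F$. It follows that the coefficients of $B''$ are at most one. It also follows that every log canonical center of $(Y'',D+B'')$ has the same image in $X$ as some stratum of $(D,B'|_D)$. This image is an slc stratum by Step 1. The components of $Y''$ map onto components of $C$, which are slc strata too.
\end{step}

\begin{step}
Near a point of $D$, use the coordinates of \ref{say-dc}. On each branch, $\theta_i$ is a unit times a Laurent monomial in the equations of the frame. The two expressions agree on a dense subset of $D$. So the monomials are equal and the units glue.

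Therefore \eqref{eq-B} defines a divisor on the frame, and it satisfies (1) of Definition \ref{def-model}. Steps 1 and 2 give (3) and the bound on the coefficients.

The divisor $\lceil-(B_Y^{<1})\rceil$ is effective and supported on the frame. A local section $\phi$ of its direct image defines a holomorphic function on $X^0$, because $h_*\cO_{V^0}=\cO_{X^0}$. At a general point of a codimension one component of $Z$, the space $X$ is smooth, $f$ is an isomorphism, and $B_Y=\Delta\geq0$. So this function is holomorphic outside an analytic subset of codimension at least two. It extends since $X$ is $S_2$. Its pull-back is $\phi$, because $V^0$ is dense in $Y$. This proves (2). \qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-abstract}]
Apply Theorem \ref{thm-res} to $V$ and $h^{-1}(Z)$ over a neighborhood of $\overline U$, taking the closure of $D^0$ as $D^\flat$. Then apply Lemma \ref{lem-model}. In case (I), the morphism $f$ is bimeromorphic.
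\end{proof}

\section{Embedding theorem}\label{sec5}

In this section, $Y$ is a double crossing space with a frame $G$. We use the notation of \ref{say-dc}, and denote by $N_i$ the normal bundle of $D_i$ in $W$, viewed as a line bundle on $D$.

\begin{defn}[Elementary modifications]\label{def-elem}
Let $H\subset D$ be a smooth divisor transversal to all intersections of the $G_l|_D$, and let $m_1,m_2\in\{1,2\}$. For $i=1,2$, blow up $W$ along $H\subset D_i$. If $m_i=2$, blow up once more along the copy of $H$ in the strict transform of $D_i$. Both strict transforms are still isomorphic to $D$, and we identify them. The result $e\colon Y'\to Y$ is the {\em elementary modification of type $(m_1,m_2)$ along $H$}.
\end{defn}

\begin{lem}\label{lem-elem}
An elementary modification is projective and bimeromorphic. It replaces $N_i$ with $N_i(-m_iH)$, and $e^*G$ is a frame. We have $\omega_{Y'}\simeq e^*\omega_Y$ and $e_*\cO_{Y'}=\cO_Y$.

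If $B$ is a divisor on $G$ with coefficients at most one, then
\[
\lceil-(e^*B)^{<1}\rceil=e^*\lceil-B^{<1}\rceil,
\]
and the images of the strata of $(Y',e^*B)$ are exactly the strata of $(Y,B)$.
\end{lem}

\begin{proof}
Near $H$, each branch has coordinates $(z,h,x)$ with $D_i=(x=0)$ and $H=(x=h=0)$, and the frame involves only the coordinates $z$. The blow-ups take place in the $(h,x)$-plane and are crepant for $K_W+D_i$. They change neither restrictions nor residues along $D_i$. This gives everything except projectivity.

Let $E_1$, and $E_2$ if present, be the total transforms of the exceptional divisors on a branch. Take $\cO(-3E_1)$ if $m_i=1$, and $\cO(-2E_1-E_2)$ if $m_i=2$. Both are relatively ample and restrict to $\cO_D(-3H)$. So they define an $e$-ample line bundle.
\end{proof}

\begin{thm}[Embedding theorem]\label{thm-embed}
Let $K\subset Y$ be compact. Assume that there is a projective morphism $\pi\colon D\to S$ to a Stein space. Then, after shrinking $Y$ around $K$, there is a finite composite $e\colon Y'\to Y$ of elementary modifications such that $(Y',e^*B)$ is globally embedded for every divisor $B$ on the frame $G$.
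\end{thm}

\begin{proof}
We may assume that $\pi$ is surjective. We may also replace $S$ with a relatively compact Stein open neighborhood $S'$ of $\pi(K\cap D)$, by deleting the closed set $D\setminus\pi^{-1}(S')$ from $Y$. We do so whenever we need finitely many generating sections.

By Sard's theorem, a general member of a finite-dimensional basepoint-free linear system on $D$ can serve as $H$ in Definition \ref{def-elem}. We keep the notation $W$, $D_i$, $N_i$, and $G$ after each modification.
\setcounter{step}{0}
\begin{step}
We produce sections on a neighborhood of $\widetilde D=D_1+D_2$ in $W$.

After a modification of type $(1,1)$ along a sufficiently $\pi$-ample $H$, both $N_i^{-1}$ and $N_i^{-1}\otimes\omega_D^{-1}$ are $\pi$-ample. The relative Kodaira vanishing theorem gives $R^1\pi_*N_i^{-k}=0$ for all $k>0$. By Theorem \ref{thm-fujiki}, the morphism $\widetilde D\to S\sqcup S$ extends to a contraction $\varphi\colon W\to W^\flat$. The line bundle $\cO_W(-\widetilde D)$ is $\varphi$-ample, and $S\sqcup S$ has a Stein neighborhood by Theorem \ref{thm-siu}.

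Put $\mathcal A=\cO_W(-k\widetilde D)$ with $k\gg0$. After shrinking $S$, the three bundles
\[
T_W\Bigl(-\log \sum G_l\Bigr)\otimes\mathcal A,\qquad \mathcal A,\qquad \mathcal A(-\widetilde D)
\]
are generated by finitely many sections on a neighborhood of $\widetilde D$. Let $\xi$, $s$, and $t$ be general sections of them, respectively.

The frame is transversal to $D_i$, so the first bundle surjects onto $N_i\otimes\mathcal A|_{D_i}$. Hence, for $i=1,2$, the zero divisors on $D_i$ of the normal component of $\xi$, of $s$, and of $t$ are general members of basepoint-free systems. Along each of these six divisors on $D$, we make the modification of type $(1,1)$ twice.
\end{step}

\begin{step}
We show that $D_i$ now has a {\em linear neighborhood}. By this we mean an isomorphism from a neighborhood of $D_i$ in $W$ onto a neighborhood of the zero section of $N_i$, which is the identity on $D$ and takes each $G_l$ to the pull-back of $G_l|_D$.

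Before the last twelve modifications, take local coordinates $(z,x)$ with $D_i=(x=0)$, in which the frame is given by some of the $z_j$. Trivializing the line bundles, write
\[
\xi=(a(z)+xb)\partial_x+\eta,\qquad \eta=\sum_j c_j\partial_{z_j}.
\]
Let $s_0(z)$ and $t_0(z)$ be the restrictions of $s$ and $t$ to $D_i$. After the modifications, we have coordinates $(z,x')$ along $D_i$ with
\[
x=h(z)x',\qquad\text{where $(as_0t_0)^2$ divides $h$.}
\]
In particular, $a$ divides $\eta(h)$. The vector field $\xi'=(h/a)\xi$ satisfies
\[
\xi'(x')=1+x'\,\frac{hb-\eta(h)}{a},\qquad \xi'(z_j)=\frac ha\,c_j.
\]
So $\xi'$ is holomorphic, transversal to $D_i$, and tangent to the frame. It preserves the ideal $(h)$, because $\xi'(h)=h\,\eta(h)/a$. It preserves $(s_0)$ and $(t_0)$, because $s_0t_0$ divides $h/a$.

The local fields $\xi'$ vanish nowhere near $D_i$ and are generically proportional to $\xi$. So they define one foliation by curves transversal to $D_i$. Projection along the leaves gives a holomorphic retraction $r$ of a neighborhood of $D_i$ onto $D_i$. Near $D_i$, an invariant divisor is the pull-back by $r$ of its restriction to $D_i$. This applies to each $G_l$.

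Regard $t$ as a section of $\mathcal A$ through $\mathcal A(-\widetilde D)\subset\mathcal A$, and let $w$ be its quotient by $s$. This is a meromorphic function on a neighborhood of $D_i$. Since $s_0t_0$ divides $h$, it is locally a unit times $x'ht_0/s_0$. Hence
\[
\dv(w)=D_i+r^*R
\]
near $D_i$, for some divisor $R$ on $D$.

Thus $w$ is a section of $r^*\cO_D(-R)$ with divisor $D_i$. It defines a map over $D$ to the total space of $\cO_D(-R)\simeq N_i$. This map is the identity on $D_i$ and a local isomorphism along it. So it is an open embedding on a smaller neighborhood, as required.
\end{step}

\begin{step}
We make the normal bundles equal. After shrinking $S$, write
\[
N_1\otimes N_2^{-1}\simeq\cO_D(H-H'),
\]
where $H$ and $H'$ are general members of basepoint-free systems. Make the modification of type $(2,1)$ along $H$ and the one of type $(1,2)$ along $H'$. The new normal bundles $N_1(-2H-H')$ and $N_2(-H-2H')$ are isomorphic. We call them $N$.

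Linear neighborhoods persist. Indeed, in the blow-up of the total space of $N_i$ along $H$, the total space of $N_i(-H)$ is a neighborhood of the strict transform of the zero section.
\end{step}

\begin{step}
We construct the ambient manifold. Let $U_1$ and $U_2$ be disjoint linear neighborhoods, with retractions $r_i$. Choose a continuous Hermitian metric on $N$ whose closed unit disc bundle corresponds, for each $i$, to a subset of $U_i$ that is closed in $W$. On $U_i$ we have $\cO_W(\widetilde D)\simeq r_i^*N$. Extend the induced metrics on the two closed disc bundles to a continuous metric on $\cO_W(\widetilde D)$.

Let $M_0\to W$ be the open unit disc bundle of $\cO_W(\widetilde D)$. Its part $Q_i$ over the open unit disc bundle in $U_i$ is a copy of
\[
Q=\{(u,v)\in N\oplus N \mid |u|<1,\ |v|<1\},
\]
where $u$ is the point of $W$ and $v$ is the fiber coordinate. Let $M$ be obtained from $M_0$ by identifying $(u,v)\in Q_1$ with $(v,u)\in Q_2$.

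The space $M$ is Hausdorff. To see this, suppose that $(u_k,v_k)\in Q_1$ and $(v_k,u_k)\in Q_2$ both converge in $M_0$. The closed disc bundles are closed in $W$, so $(u_k,v_k)$ tends to some $(u,v)\in N\oplus N$. The first convergence gives $|v|<1$ and the second gives $|u|<1$. So the graph of the identification is closed, and $M$ is a complex manifold.

The image of the zero section is a closed hypersurface of $M$, given in $Q$ by $uv=0$. It is $W$ with $D_1$ and $D_2$ identified, that is, it is $Y'$.

Pull back $G_l$ and $B$ to $M_0$. On $Q_1$ and $Q_2$, the results are the pull-backs of $G_l|_D$ and $B|_D$ under $Q\to D$. So they descend to $M$. The extensions of the $G_l$ are smooth, and they form a simple normal crossing divisor together with $Y'$. Hence $(Y',e^*B)$ is globally embedded. \qedhere
\end{step}
\end{proof}

\section{Proof of the main theorem}\label{sec6}

We now combine Sections \ref{sec3}, \ref{sec4}, and \ref{sec5}.

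\begin{proof}[Proof of Theorem \ref{thm-main}]
For each irreducible component $\Gamma_j$ of $\mathcal C$, choose a proper bimeromorphic morphism $\Gamma'_j\to\Gamma_j$ and a projective morphism $\Gamma'_j\to S_j$ to a Stein space. In \ref{say-V}, take $Z$ so large that every $\Gamma_j'\to\Gamma_j$ is an isomorphism over $X^0$.

The manifold $D^0=\Sing V^0$ is a union of connected components of $\mathcal C\cap\nu^{-1}(X^0)$. In case (I), we see this by choosing one of the two branches along each component of $C$. Let $\Gamma'\to S$ be the disjoint union of the corresponding morphisms $\Gamma_j'\to S_j$.

Then $S$ is Stein and $\Gamma'\to X$ is proper. A compact analytic subset of $\Gamma'$ has finite image in $S$. So a line bundle that is ample over $S$ is ample over $X$, and $\Gamma'\to X$ is projective. Let $D^\flat$ be the closure of $D^0$ in $V\times_X\Gamma'$.

Choose a relatively compact Stein open subset $S'\subset S$ whose inverse image $\Gamma''\subset\Gamma'$ contains all points lying over $\overline U$. Choose a relatively compact open subset $U'\subset X$ containing $\overline U$ and the image of $\overline{\Gamma''}$. Theorem \ref{thm-res} and Lemma \ref{lem-model} give a quasi-log model $f\colon (Y,B_Y)\to U'$, together with a projective morphism from $D=\Sing Y$ to the part of $\Gamma'$ over $U'$.

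Let $D^*\subset D$ be the inverse image of $\Gamma''$. It is projective over $S'$. The open subset $Y\setminus (D\setminus D^*)$ contains $K=f^{-1}(\overline U)$, and its singular locus is $D^*$. Apply Theorem \ref{thm-embed} to it and restrict the result over $U$. By Lemma \ref{lem-elem} and the projection formula,
\[
f\circ e\colon (Y',e^*B_Y)\to U
\]
is an embedded quasi-log model. It is bimeromorphic in case (I).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
If $\dim X\leq2$, then the normalization of a component of $\mathcal C$ is a point, a projective curve, or an open Riemann surface. The last one is Stein.

In the second case, each component of $X^\nu$ has a proper modification that is projective over a Stein space. This modification is an isomorphism over the general points of $\mathcal C$. So we can take the strict transforms of the $\Gamma_j$ as $\Gamma_j'$.
\end{proof}

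\subsection{On algebraic semi-log canonical pairs}\label{subsec-alg}
We record an algebraic consequence of Sections \ref{sec3} and \ref{sec4}. Schemes are separated and of finite type over $\mathbb C$.

\begin{thm}\label{thm-alg}
Let $(X,\Delta)$ be a semi-log canonical pair, where $X$ is a scheme that need not be quasi-projective. Then $[X,K_X+\Delta]$ is a quasi-log canonical pair whose qlc strata are the slc strata.
\end{thm}

\begin{proof}
Finitely many points of codimension at most one on $X$ lie in a common affine open subset \cite[Tag 09NN]{St}. Applying this to the generic points of $X$ and $C$, we may assume in \ref{say-V} that $X^0$ is quasi-projective. By Chow's lemma \cite[Corollaire 5.7.14]{RG}, there is a projective morphism $X'\to X$ from a quasi-projective scheme that is an isomorphism over $X^0$.

The proofs of Theorem \ref{thm-res} and Lemma \ref{lem-model} apply to schemes, with no shrinking. Apply the former to the closure of $V^0$ in $V\times_XX'$, and then apply the latter. We obtain a quasi-log model with $Y$ quasi-projective. By \cite[Theorem 4.9]{F2}, a quasi-projective simple normal crossing pair may be used in place of a globally embedded one in the definition of a quasi-log scheme.
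\end{proof}

Consequently, the basepoint-free theorem of Reid--Fukuda type for proper morphisms \cite[Theorem 1.1]{F3} applies to all algebraic semi-log canonical pairs.

\section{On a K\"ahler example}\label{sec7}

In this section, we prove Theorem \ref{thm-example}. We glue two threefolds along a torus $T$. Torsion-free sheaves on the first threefold restrict to very special sheaves on $T$. An ambient manifold would force the normal bundle of $T$ in the second threefold to be special too.

\begin{say}[The construction]\label{say-example}
Let $e_1,e_2,e_3$ be the standard basis of $\mathbb C^3$, and let $\Lambda$ be the lattice generated by
\[
e_1,\quad ie_1,\quad e_2,\quad ie_2+\sqrt2\,e_1,\quad e_3,\quad ie_3+\sqrt3\,e_1.
\]
Put $A=\mathbb C^3/\Lambda$ and $E=\mathbb C/\mathbb Z[i]$. The coordinate $z_3$ defines a homomorphism $q\colon A\to E$, whose kernel is a two-dimensional torus $T$. The coordinate $z_2$ defines an elliptic fibration $p\colon T\to E$.

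The Hermitian form $z_1\overline w_2+z_2\overline w_1$ is non-degenerate, and its imaginary part is integral on the first four generators of $\Lambda$. So it is the class of a line bundle $L$ on $T$ with $L^2\neq0$.

Let $\varpi\colon Q\to T$ be the $\mathbb P^1$-bundle compactifying the total space of $L$. Let $T_0$ and $T_\infty$ be its sections at zero and at infinity. Since $\cO_Q(T_0-T_\infty)\simeq\varpi^*L$, there is a non-zero map
\begin{equation}\label{eq-L}
\varpi^*L^{-1}\to\cO_Q(T_\infty).
\end{equation}
We define $X$ by gluing $A$ and $Q$ along $T=T_0$.

The space $X$ is K\"ahler. On $A$, take the standard flat form $\Omega$. On $Q$, take the extension of $\varpi^*(\Omega|_T)+\varepsilon\,dd^c\log(1+|v|^2)$, where $|v|$ is a smooth Hermitian norm on $L$ and $\varepsilon>0$ is small. Near a point of $T$, these forms have the common strictly plurisubharmonic potential $\sum_{j=1}^3|z_j|^2+\varepsilon\log(1+|v|^2)$ on $(z_3v=0)\subset\mathbb C^4$.
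\end{say}

\begin{lem}\label{lem-torus}
\begin{itemize}
\item[(i)] The torus $T$ has algebraic dimension one, and every irreducible curve on it is a fiber of $p$.
\item[(ii)] Every rational class of type $(2,2)$ on $A$ has degree zero on $T$.
\end{itemize}
\end{lem}

\begin{proof}
A vector $z$ lies in $\Lambda_{\mathbb Q}$ if and only if the numbers $z_2$, $z_3$, and $z_1-\sqrt2\im z_2-\sqrt3\im z_3$ lie in $\mathbb Q(i)$. If both $z$ and $iz$ lie in $\Lambda_{\mathbb Q}$, then eliminating $z_1$ gives $\sqrt2\,\overline z_2+\sqrt3\,\overline z_3\in\mathbb Q(i)$. Thus
\begin{equation}\label{eq-lattice}
\Lambda_{\mathbb Q}\cap i\Lambda_{\mathbb Q}\subset\mathbb Ce_1.
\end{equation}

If $T$ were projective, Poincar\'e's reducibility theorem would give an elliptic curve complementary to $\ker p$. This contradicts \eqref{eq-lattice}. If a curve on $T$ dominated $E$, its sum with many fibers would have positive square, and $T$ would be projective. This proves (i).

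The Poincar\'e dual of a class as in (ii) is an element $\gamma\in\bigwedge^2\Lambda_{\mathbb Q}$ that is invariant under multiplication by $i$ on $\mathbb C^3$. Its contractions with $\re z_3$ and $\im z_3$ are vectors $z$ and $iz$ in $\Lambda_{\mathbb Q}$. By \eqref{eq-lattice}, their third coordinates vanish. This means that $q_*\gamma=0$, which is (ii).
\end{proof}

\begin{defn}[Tame sheaves]\label{def-tame}
A {\em cover} is a surjective morphism $\rho\colon R\to T$ from a smooth connected compact surface. A line bundle on $R$ is {\em basic} if it has the form $\rho^*P\otimes\cO_R(G)$, where $P\in\Pic^0(T)$ and $G$ is a divisor. A coherent sheaf on $R$ is {\em tame} if it has a finite filtration in which each quotient is a torsion sheaf or a subsheaf of a basic line bundle.
\end{defn}

\begin{lem}\label{lem-tame}
Tameness is preserved by coherent subsheaves, quotients, extensions, tensor products, and pull-backs under morphisms of covers. A tame line bundle is basic. The line bundle $\rho^*L^{-1}$ is not tame on any cover.
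\end{lem}

\begin{proof}
A quotient of a torsion-free sheaf of rank one is that sheaf or is torsion. Modulo torsion, tensor products and pull-backs of subsheaves of basic line bundles are again such subsheaves. So the induced filtrations give the first assertion.

A tame line bundle has a non-zero subsheaf that embeds in a basic line bundle. Hence the two line bundles differ by a divisor.

If $\rho^*L^{-1}\simeq\rho^*P\otimes\cO_R(G)$, then $-\deg\rho\cdot c_1(L)$ is the class of $\rho_*G$. This class has square zero by Lemma \ref{lem-torus} (i), whereas $L^2\neq0$.
\end{proof}

\begin{lem}\label{lem-chi}
A torsion-free coherent sheaf $\mathcal G$ on $T$ satisfies $\chi(\mathcal G)\leq0$. If equality holds, then $\mathcal G$ is tame.
\end{lem}

\begin{proof}
By saturation and induction on the rank, we may assume that $\mathcal G$ is non-zero and has no non-zero subsheaf of smaller rank. Since $\mathcal G^{**}/\mathcal G$ has finite length, we may also assume that $\mathcal G$ is locally free. If $\mathcal G$ is a basic line bundle, then $\chi(\mathcal G)=0$ by Lemma \ref{lem-torus} (i). We assume that it is not, and prove that $\chi(\mathcal G)<0$.

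There is no non-zero map in either direction between $\mathcal G$ and a basic line bundle. A non-zero coherent sheaf on $E$ has a section after twisting by a divisor. Hence
\[
p_*(\mathcal G\otimes P)=p_*(\mathcal G^*\otimes P^{-1})=0
\]
for every $P\in\Pic^0(T)$. By Serre duality, $\mathcal G\otimes P$ has no cohomology on a general fiber. So $\mathcal G$ has degree zero on the fibers, and $R^1p_*(\mathcal G\otimes P)$ has finite length. This length is $-\chi(\mathcal G\otimes P)=-\chi(\mathcal G)$.

Let $F$ be a fiber. Some indecomposable summand of $\mathcal G|_F$ has degree at most zero. If the degree is negative, its $H^1$ is non-zero. If the degree is zero, it is an iterated self-extension of a line bundle of degree zero \cite{At}. The restriction $\Pic^0(T)\to\Pic^0(F)$ is surjective. So in both cases there is $P$ with $H^1(F,(\mathcal G\otimes P)|_F)\neq0$. Base change in the top degree gives $R^1p_*(\mathcal G\otimes P)\neq0$. Hence $\chi(\mathcal G)<0$.
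\end{proof}

\begin{lem}\label{lem-restrict}
If $\mathcal F$ is a torsion-free coherent sheaf on $A$, then $\mathcal F|_T$ is tame.
\end{lem}

\begin{proof}
The map $\mathcal F|_T\to\mathcal F^{**}|_T$ has torsion kernel, so we may assume that $\mathcal F$ is reflexive. Then $\mathcal F$ is flat over $E$, is locally free outside a finite set, and has depth at least two everywhere. In particular, $\mathcal F|_T$ is torsion-free.

By \cite{Ro} and resolution of singularities, there is a projective modification $\mu\colon A'\to A$ with $A'$ smooth, which is an isomorphism outside that finite set, such that $\mathcal F'=\mu^*\mathcal F/\text{torsion}$ is locally free. Let $T'$ be a general fiber of $q$. Flatness, the Riemann--Roch theorem, and Lemma \ref{lem-torus} (ii) give
\[
\chi(\mathcal F|_T)=\chi(\mathcal F|_{T'})=\mu_*\ch_2(\mathcal F')\cdot T'=0.
\]
Now apply Lemma \ref{lem-chi}.
\end{proof}

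The next two lemmas carry tameness from one subvariety of a manifold to another. A {\em variety} is reduced and irreducible.

\begin{lem}\label{lem-section}
Let $R$ be a cover, and let $h\colon Z\to R$ be a surjective morphism from a compact variety. Let $\mathcal H$ be an $h$-ample line bundle and let $\mathcal E$ be a vector bundle on $Z$. Assume that $\mathcal H$ and $\mathcal H\otimes\mathcal E$ are quotients of pull-backs of tame sheaves on $R$. Then there are a cover $R'$ and a morphism $\sigma\colon R'\to Z$ over $T$ such that $\sigma^*\mathcal E$ is tame.
\end{lem}

\begin{proof}
We use induction on $\dim Z$. If $\dim Z=2$, let $\sigma$ be a resolution. Then $\sigma^*\mathcal H$ and $\sigma^*(\mathcal H\otimes\mathcal E)$ are tame. By Lemma \ref{lem-tame}, so are $\sigma^*\mathcal H^{-1}$ and $\sigma^*\mathcal E$.

Let $\dim Z>2$. Take a surjection $h^*\mathcal F\to\mathcal H$, where $\mathcal F$ has a filtration $(\mathcal F_j)$ as in Definition \ref{def-tame}. The least $j$ for which $h^*\mathcal F_j\to\mathcal H$ is non-zero gives a non-zero map
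\[
h^*(\mathcal F_j/\mathcal F_{j-1})\to\mathcal H.
\]
The sheaf $\mathcal F_j/\mathcal F_{j-1}$ cannot be torsion, so it has rank one. On a general fiber of $h$, the map is therefore a single section of an ample line bundle on a positive-dimensional projective scheme. Such a section has a zero. Hence the support of the cokernel is a proper analytic subset of $Z$ with a component that surjects onto $R$. We apply the induction hypothesis to this component.
\end{proof}

\begin{lem}\label{lem-push}
Let $Z$ be a compact subvariety of a complex manifold $M$, with a morphism $Z\to T$. Let $\sigma\colon R\to Z$ be a morphism over $T$ from a cover, such that $\sigma^*\Omega^1_M$ is tame. Let $Z_R$ be an irreducible component of $Z\times_TR$, with the reduced structure, that contains the graph of $\sigma$. Write $h\colon Z_R\to R$ for the projection and $s\colon R\to Z_R$ for the graph.

Then $Z_R\to Z$ is surjective. Moreover, $h_*\mathcal E$ is tame for every vector bundle $\mathcal E$ on $Z_R$ such that $s^*\mathcal E$ is tame.
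\end{lem}

\begin{proof}
The cover $R\to T$ is finite \'etale over a dense Zariski open subset, and $Z_R$ dominates $T$. So $\dim Z_R=\dim Z$, and $Z_R\to Z$ is surjective.

Let $I$ be the ideal of $s(R)$ in $Z_R$. The conormal bundle of $s(R)$ in $M\times R$ is $\sigma^*\Omega_M^1$, and it surjects onto $I/I^2$. Hence $I^j\mathcal E/I^{j+1}\mathcal E$ is a quotient of $(\sigma^*\Omega^1_M)^{\otimes j}\otimes s^*\mathcal E$, and is tame. Put $\mathcal F_j=h_*(I^j\mathcal E)$. Then $\mathcal F_j/\mathcal F_{j+1}$ is tame for every $j$. It remains to show that some $\mathcal F_j$ is zero.

Choose $k$ such that the rank of $\mathcal F_j$ is constant for $j\geq k$. Choose a point $r\in R$ outside the supports of the countably many torsion sheaves $\mathcal F_k/\mathcal F_j$. At $s(r)$, the image of $h^*\mathcal F_k\to\mathcal E$ lies in $I^j\mathcal E$ for all $j$. So it is zero there by Krull's intersection theorem. This image is thus a subsheaf of a vector bundle on the variety $Z_R$, supported on a proper analytic subset. Hence it is zero, and so is $\mathcal F_k$.
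\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-example}]
Let $X$ be the threefold of \ref{say-example}. It satisfies (i) by Lemma \ref{lem-torus}. Once (ii) is known for $X$, the product $X\times\mathbb P^{n-3}$ settles every $n\geq3$, by composing with the projection to $X$. The last assertion follows from (ii). Indeed, a quasi-log structure with empty non-qlc locus has a projective quasi-log resolution $f\colon Y\to X$ with $Y$ globally embedded and $f_*\cO_Y=\cO_X$.

So suppose that $Y$ is a closed subspace of a manifold $M$, and that $f\colon Y\to X$ is projective and surjective with connected fibers. We may assume that $Y$ is reduced. The morphism
\[
g=\varpi\circ f\colon f^{-1}(Q)\to T
\]
is projective with connected fibers. Call a subvariety $Z\subset f^{-1}(Q)$ {\em horizontal} if $g(Z)=T$. Call it {\em good} if there are a cover $R$ and a morphism $\sigma\colon R\to Z$ over $T$ such that $\sigma^*\Omega_M^1$ is tame.
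\setcounter{step}{0}
\begin{step}
There is a good subvariety.

Let $Y_A$ be an irreducible component of $Y$ with $f(Y_A)=A$. Choose a line bundle $\mathcal H$ on $Y_A$, ample over $A$, such that $\mathcal H$ and $\mathcal H\otimes\Omega_M^1$ are relatively generated. Their direct images on $A$ are torsion-free. By Lemma \ref{lem-restrict}, the restrictions of these direct images to $T$ are tame. Now apply Lemma \ref{lem-section}, with $R=T$, to a horizontal component of $Y_A\cap f^{-1}(T)$.
\end{step}

\begin{step}
If $Z$ is good, then every horizontal subvariety $Z'\subset Z$ is good.

Take $\sigma$, $Z_R$, $h$, and $s$ as in Lemma \ref{lem-push}, and let $\mathcal E$ be the pull-back of $\Omega_M^1$ to $Z_R$. Choose an $h$-ample line bundle $\mathcal H$ such that $\mathcal H$ and $\mathcal H\otimes\mathcal E$ are $h$-generated. After twisting by $h^*s^*\mathcal H^{-1}$, we may assume that $s^*\mathcal H$ is trivial. Then $h_*\mathcal H$ and $h_*(\mathcal H\otimes\mathcal E)$ are tame by Lemma \ref{lem-push}.

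Some subvariety of $Z_R$ maps onto $Z'$. It dominates $T$, and hence $R$. Applying Lemma \ref{lem-section} to it shows that $Z'$ is good.
\end{step}

\begin{step}
Every horizontal subvariety is good.

Let $Z_1,\dots,Z_k$ be the horizontal irreducible components of $f^{-1}(Q)$. A general fiber of $g$ is connected and lies in their union. It meets no non-horizontal component of any $Z_a\cap Z_b$. So any two of the $Z_a$ are joined by a chain in which consecutive members contain a common horizontal subvariety.

A variety that contains a good subvariety is good. Thus Steps 1 and 2 show that all $Z_a$ are good, and then that all their horizontal subvarieties are good.
\end{step}

\begin{step}
We reach a contradiction. Let $Z$ be a component of $f^{-1}(Q)$ with $f(Z)=Q$. The set $Z\cap f^{-1}(T_0)$ has a horizontal component, which is good. So there are a cover $\rho\colon R\to T$ and a morphism $\sigma\colon R\to Z$ over $T$ such that $f(\sigma(R))=T_0$ and $\sigma^*\Omega_M^1$ is tame.

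Take $Z_R$ as in Lemma \ref{lem-push}, and let $\mathcal E$ be the pull-back of $\cO_Q(T_\infty)$. Since $T_0$ and $T_\infty$ are disjoint, $s^*\mathcal E$ is trivial. So $h_*\mathcal E$ is tame.

Since $Z_R\to Q$ is surjective, \eqref{eq-L} gives a non-zero map $\rho^*L^{-1}\to h_*\mathcal E$. It is injective because $h_*\mathcal E$ is torsion-free. Hence $\rho^*L^{-1}$ is tame, contrary to Lemma \ref{lem-tame}. \qedhere
\end{step}
\end{proof}

\end{document}
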